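# Exact trap-size scaling of one-dimensional hard-core bosons at the n = 1 Mott transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large trap-size limit of hard-core bosons on a chain with a confining potential $|x/l|^p$, at the $n=1$ Mott transition. Numerical work by Campostrini and Vicari indicated a modulated trap-size scaling (TSS), with amplitudes periodic in $l$. We prove that this behavior occurs if and only if $p>2$. For $p>2$ we obtain the scaling functions for any position of the trap from a family of self-adjoint extensions of a Schrödinger operator. We prove the conjectured location $(p+1)/(p+2)$ of the odd level crossings, and find that the correction-to-scaling exponent of the gap is $(p-2)/(p+2)$. In a harmonic trap the gap is smaller than its TSS value by a factor $\ln l$, the modulation of the correlations disappears, and the entanglement entropy diverges. For $p\le2$ the absence of modulation and a logarithmic bound on the gap are proved also with finite-range interactions, including those of the XXZ chain.

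## I. Introduction

A Mott plateau starts to form in a trapped lattice gas when the chemical potential at the center reaches the edge of a Mott lobe [1]. In one dimension, and for strong on-site repulsion, the process is described by hard-core bosons,

$$H=-\frac12\sum_j(b_j^\dagger b_{j+1}+b_{j+1}^\dagger b_j)+\sum_j[\mu+V(x_j)]n_j+\sum_{r=1}^{r_0}g_r\sum_j(n_jn_{j+r}-n_j).\tag{1}$$

Here $j\in\mathbb Z$, $n_j=b_j^\dagger b_j\in\{0,1\}$, and

$$V(x)=|x/l|^p,\qquad x_j=j-q,\tag{2}$$

where $l$ is the trap size and $q\in[0,1/2]$ is the offset of the trap from a lattice site. The case $g_r=0$ is the XX chain, and keeping only $g_1$ gives the XXZ chain. The $n=1$ Mott transition lies at $\mu_c=-1-\sum_rg_r$.

TSS theory [2] assigns to the critical modes a length $l^\theta$ and an energy $l^{-2\theta}$, with $\theta=p/(p+2)$. Campostrini and Vicari [3] studied the $n=1$ transition numerically for $p=2,4,6$. The gap $\Delta$ closes at the trap sizes $l_0^{(k)}$ where the particle number changes from $k$ to $k+1$, and they proposed the modulated TSS

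$$\Delta\approx l^{-2\theta}A_\Delta(\phi)\,[1+O(l^{-\kappa})],\qquad \phi=\frac{l-l_0^{(2k)}}{l_0^{(2k+2)}-l_0^{(2k)}}\in[0,1),\tag{3}$$

with analogous forms for the correlations and the entanglement entropy. For the position $\phi_0$ of the odd crossings and for the correction exponent, their data suggested

$$\phi_0=\frac{p+1}{p+2},\qquad \kappa=\frac\theta2.\tag{4}$$

Their XXZ data supported universality. Later finite-temperature simulations for $p=2$ showed no modulation, which was attributed to thermal averaging [4]. To our knowledge, Eqs. (3) and (4) have not been derived.

Several related problems are understood. For $p=2$ the one-body problem is a Mathieu equation [5], its density of states has a logarithmic singularity [6], and quantization at a quadratic barrier top is classical [7]. Smith *et al.* [8] computed the correlation kernel of free continuum fermions at such a barrier top. For degenerate maxima there are smoothed trace formulas [9]. Steep inverted potentials require a choice of self-adjoint extension [10], and truncations are known to select extensions in another setting [11]. Discrete WKB methods describe inhomogeneous chains [12], and for dilute interacting gases the free-fermion form of the ground-state energy is proved [13].

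In this paper we settle the status of Eq. (3) for the XX chain. What matters is the time that a hole takes to leave the critical region and return. For $p>2$ this time is finite in scaling units. The hole comes back with a phase fixed by the whole cloud, and this phase produces the modulation. For $p\le2$ the time diverges and the center loses all memory of the outer cloud. This also allows us to treat interactions when $p\le2$.

Section II derives the quantization rule and the level crossings. Section III establishes the modulated TSS for $p>2$. Section IV treats the harmonic trap and the interacting chains, and Sec. V contains our conclusions. Three appendices supply the estimates.

## II. The spectrum near the transition

### A. The hole representation

We set

$$\epsilon=l^{-\theta},\qquad X_j=\epsilon x_j,\qquad \mu=\mu_c+\epsilon^2s,\tag{5}$$

and let $l\to\infty$ at fixed $s$ and $q$. The letter $C$ denotes constants independent of $l$.

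Let $c_j$ be the Jordan-Wigner fermions, and define $a_j=(-1)^jc_j^\dagger$ and $m_j=a_j^\dagger a_j=1-n_j$. Up to a constant, which drops out of commutators and energy differences,

$$H=\sum_jt_j-\epsilon^2\sum_j(s+|X_j|^p)\,m_j+\sum_{j,r}g_rm_jm_{j+r},\qquad t_j=\tfrac12(a_{j+1}-a_j)^\dagger(a_{j+1}-a_j).\tag{6}$$

We identify a sequence $u_j$ with a step function of $X$, so that $\|u\|^2=\epsilon\sum_j|u_j|^2$. On the cell around $X_j$ we put $\psi(X)=\epsilon^{-1/2}a_j$, and we write $a(f)=\int\bar f\psi\,dX$. In a ground state $\Psi$, the kernel $\gamma(X,Y)=\langle\psi^\dagger(Y)\psi(X)\rangle$ defines an operator $0\le\gamma\le1$ on $L^2(\mathbb R)$.

Until Sec. IV B we take $g_r=0$. The holes are then free, with one-body operator

$$(h_\epsilon u)_j=-\frac{u_{j+1}+u_{j-1}-2u_j}{2\epsilon^2}-|X_j|^pu_j,\tag{7}$$

and

$$l^{2\theta}\Delta=\operatorname{dist}(s,\operatorname{spec}h_\epsilon),\qquad \gamma=\mathbf 1(h_\epsilon<s)\quad\text{if }\Delta>0.\tag{8}$$

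### B. The continuum equation

The formal limit of $h_\epsilon u=Eu$ is

$$\mathcal HU\equiv-\tfrac12U''-|X|^pU=EU.\tag{9}$$

Let $K=\sqrt{2(X^p+E)}$. By the Liouville-Green theorem [14, Chap. 6], each real solution is a multiple of $K^{-1/2}[\cos(\int^XK+\text{const})+o(1)]$ as $X\to+\infty$, and the derivative has the corresponding form. Hence all solutions are square integrable if $p>2$, and no nonzero solution is if $p\le2$. By Weyl's criterion [15, Sec. X.1], $\mathcal H$ on $C_c^\infty(\mathbb R)$ has deficiency indices $(2,2)$ for $p>2$. For $0<p\le2$ it is essentially self-adjoint and has no eigenvalues.

For $p\ge2$ we label the solutions by a phase $\delta$:

$$U_\delta(X;E)=K^{-1/2}\left[\cos(\Theta-\pi/4+\delta)+o(1)\right],\qquad X\to+\infty,\tag{10}$$

$$\Theta=2\sqrt2\,\beta X^{(p+2)/2},\qquad \beta=\frac1{p+2}.\tag{11}$$

For $p=2$ the term $(E/\sqrt2)\ln X$ is added to $\Theta$.

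Let $U_e$ and $U_o$ be the even and odd solutions with this normalization, and let $\alpha_e(E)$ and $\alpha_o(E)$ be their phases. At $E=0$ and $X>0$ they are Bessel functions,

$$U_{e,o}=\sqrt{\pi\beta X}\,J_{\mp\beta}(\Theta),\qquad \alpha_{e,o}(0)=\pm\pi\beta/2.\tag{12}$$

Since $U_e$ and $U_o$ are independent, $\omega=\alpha_e-\alpha_o$ stays in $(0,\pi)$.

For $p=2$ the phases are given explicitly in Sec. IV A. For $p>2$ they are analytic in $E$, because variation of constants around the square-integrable $E=0$ solutions gives an everywhere convergent series. Integrating the derivative of the Wronskian of two solutions of equal parity gives $\sin[\alpha(E')-\alpha(E)]=2(E'-E)\int_0^\infty U(X;E)U(X;E')\,dX$. Therefore

$$\alpha_{e,o}'(E)=2\int_0^\infty U_{e,o}^2\,dX>0\qquad(p>2).\tag{13}$$

### C. The quantization rule

The lattice selects the phase $\delta$. Let $\eta=1/l$ for $p>2$ and $\eta=(\ln l)/l$ for $p=2$. Appendix A proves the following matching formula.

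*Uniformly for bounded $E$ and $X_j$, the solutions $u^\pm$ of $h_\epsilon u=Eu$ that decay as $j\to\pm\infty$ can be normalized so that*

$$u_j^\pm=U_{\delta_\pm}(\pm X_j;E)+O(\eta),\qquad \delta_\pm=\frac\pi2cl\pm\pi q-TE.\tag{14}$$

*The difference quotients $(u_{j+1}-u_j)/\epsilon$ of the two sides also agree to $O(\eta)$. The constants are*

$$c=\frac2\pi\int_0^{2^{1/p}}\arccos(y^p-1)\,dy=\frac{2^{1+1/p}\,\Gamma(\frac12+\frac1p)}{\sqrt\pi\,\Gamma(1+\frac1p)},\tag{15}$$

$$T=-\frac{\pi c}{2p(p-2)}\,l^{1-2\theta}\quad(p>2),\qquad T=\frac{\ln(8l)}{2\sqrt2}\quad(p=2).\tag{16}$$

*For $p>2$ and $Y\ge1$ one also has*

$$\epsilon\sum_{\pm X_j>Y}|u_j^\pm|^2\le C\,(Y^{1-p/2}+l^{1-2\theta}).\tag{17}$$

The quantity $cl$ is the particle number in the local density approximation (LDA).

The value and the difference quotient of $U_\delta$ on the sites $0,1$ depend linearly on $(\cos\delta,\sin\delta)$, through a bounded matrix with bounded inverse. Thus there are continuous phases $\tilde\delta_\pm=\delta_\pm+O(\eta)$ such that $u^\pm$ is exactly proportional to $U_{\tilde\delta_\pm}(\pm X)$ on these two sites. Then $E$ is an eigenvalue precisely when these two continuum solutions are proportional. Using

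$$U_\delta\sin\omega=\sin(\delta-\alpha_o)\,U_e+\sin(\alpha_e-\delta)\,U_o,$$

this condition becomes

$$\cos(\tilde\delta_++\tilde\delta_--\alpha_e-\alpha_o)=\cos\omega\,\cos(\tilde\delta_+-\tilde\delta_-).\tag{18}$$

For bounded $E$, $|\cos\omega|$ is bounded away from 1. Equation (18) is therefore equivalent to the validity, for one of the two signs, of

$$\Phi_\pm(E)+2TE=\pi cl+O(\eta)\pmod{2\pi},\tag{19}$$

$$\Phi_\pm=\alpha_e+\alpha_o\pm\arccos(\cos\omega\,\cos2\pi q).\tag{20}$$

The derivative of the last term in Eq. (20) is at most $|\omega'|$ in modulus. Hence $\Phi_\pm'\ge2\min(\alpha_e',\alpha_o')>0$ for $p>2$, where $T\to0$. For $p=2$ we have $T\to+\infty$. In both cases the left side of Eq. (19) increases at a rate bounded below. Every root of the equation without its error term thus has an eigenvalue within $O(\eta)$, and conversely.

This correspondence is one to one. By Sturm's comparison theorem, the directions of $(u_0^+,u_1^+)$ and $(u_0^-,u_1^-)$ turn in opposite senses as $E$ increases. Their relative angle must sweep $\pi$ between two eigenvalues, which Eq. (14) excludes in a window of width $O(\eta)$. The same reasoning applies when $l$ varies at $E=0$, since $V$ is monotonic in $l$.

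For $q=0$ we have $\Phi_+=2\alpha_e$ and $\Phi_-=2\alpha_o$, and the two signs give the even and the odd eigenvectors.

### D. Level crossings

We set $E=0$ in Eq. (19). *For $p\ge2$ and $\mu=-1$, the gap closes exactly once within $O(\eta)$ of each large root of*

$$\cos(\pi cl)=\cos\frac{\pi}{p+2}\,\cos2\pi q,\tag{21}$$

*and at no other large $l$.* The period is $2/c$, which proves the agreement with the LDA observed in Ref. [3].

For $q=0$, the orbital that fills at $l_0^{(k)}$ has $k$ nodes, and hence parity $(-1)^k$. So $cl_0^{(k)}=(-1)^k\beta+O(\eta)$ modulo 2. Consequently

$$\phi=\frac{cl-\beta}{2}+O(\eta)\pmod 1,\qquad \phi_0=\frac{p+1}{p+2}+O(\eta).\tag{22}$$

This is the first conjecture in Eq. (4). Equation (21) also shows that the long and short intervals are exchanged at $q=1/2$, and become equal at $q=1/4$.

## III. Modulated TSS for p > 2

### A. The TSS limit

For $\tau\in\mathbb R/2\mathbb Z$ define

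$$f_\pm(X)=\chi(\pm X)\,U_{\pi\tau/2\pm\pi q}(\pm X;0),$$

where $\chi$ is smooth, vanishes for $X<1$ and equals 1 for $X>2$. Adding $f_\pm$ to $C_c^\infty$ gives a two-dimensional symmetric extension of $\mathcal H$. Its closure $\mathcal H_{\tau,q}$ is therefore self-adjoint, and it has discrete spectrum because all solutions are square integrable.

The boundary conditions of $\mathcal H_{\tau,q}$ require the Wronskians with $f_\pm$ to vanish at $\pm\infty$. They thus fix the two asymptotic phases to $\pi\tau/2\pm\pi q$. By the computation leading to Eq. (18), the eigenvalues $E_n(\tau,q)$ are the roots of

$$\Phi_\pm(E)=\pi\tau\pmod{2\pi}.\tag{23}$$

We denote the real normalized eigenfunctions by $\varphi_n$.

*Let $l\to\infty$ with $cl\to\tau$ modulo 2. Then $h_\epsilon\to\mathcal H_{\tau,q}$ in the strong resolvent sense. If $s$ is none of the $E_n$, then $\gamma$ converges strongly to the projector with kernel*

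$$P(X,Y)=\sum_{E_n<s}\varphi_n(X)\varphi_n(Y).\tag{24}$$

Here $h_\epsilon$ is extended by the constant $s+1$ on the orthogonal complement of the step functions.

It suffices to approximate each $f$ in a core by step functions $f_\epsilon\to f$ with $h_\epsilon f_\epsilon\to\mathcal Hf$. This implies strong resolvent convergence, and hence convergence of spectral projectors whose endpoints are not eigenvalues [15, Sec. VIII.7]. For $f\in C_c^\infty$ we sample $f$ on the lattice. For $f_\pm$ we take $\chi(\pm X_j)u_j^\pm$ at $E=0$, with a suitable sign. These vectors converge in norm by Eqs. (14) and (17). Their images under $h_\epsilon$ are supported where $\chi$ varies and involve only values and first difference quotients of $u^\pm$, so they converge as well.

### B. The energy gap

We expand Eq. (19) around $E_n$, with $\tau=cl$. In any bounded window the lattice levels are

$$E_n\left[1+\frac{\pi c\;l^{-\kappa}}{p(p-2)\,\Phi_\pm'(E_n)}\right]+O(l^{-2\kappa}+l^{-1}),\qquad \kappa=2\theta-1=\frac{p-2}{p+2}.\tag{25}$$

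A fixed test function in $C_c^\infty$ shows that both spectra come within a bounded distance of $s$, uniformly in $l$. Therefore

$$l^{2\theta}\Delta=\min_n|E_n(cl,q)-s|+O(l^{-\kappa}).\tag{26}$$

This is the modulated TSS, for every $s$ and $q$. In the setting $s=q=0$ of Eq. (3), the scaling function is

$$A_\Delta(\phi)=\min\left\{|E|:\ \alpha_e(E)\text{ or }\alpha_o(E)\text{ equals }\pi\phi+\tfrac{\pi\beta}2\ \text{modulo }\pi\right\}.\tag{27}$$

It vanishes only at $\phi=0$ and $\phi=(p+1)/(p+2)$, modulo 1. Its slopes there are $\pm\pi/\alpha_e'(0)$ and $\pm\pi/\alpha_o'(0)$, respectively. Equations (12) and (13) and the Weber-Schafheitlin integral [16] give

$$\alpha_{e,o}'(0)=\frac{2\pi\beta^2}{(\sqrt2\beta)^{4\beta}}\,\frac{\Gamma(1-4\beta)\,\Gamma(2\beta\mp\beta)}{\Gamma(1-2\beta)^2\,\Gamma(1-2\beta\mp\beta)}.\tag{28}$$

The coefficient of $l^{-\kappa}$ inside the bracket in Eq. (25) is strictly positive. At $s=0$, and away from the zeros of the scaling function, the rescaled gap therefore approaches its limit from above with exponent exactly $(p-2)/(p+2)$. The second conjecture in Eq. (4) is correct only for $p=4$. For $p=6$, for instance, the exponent is $1/2$ rather than $3/8$.

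### C. The particle density and the correlation functions

Take the limit of Sec. III A, with $s$ not an eigenvalue, and let $X_i\to X$ and $X_j\to Y$ with $X<Y$. Then

$$l^\theta(1-\langle n_i\rangle)\to P(X,X),\tag{29}$$

$$l^{2\theta}\langle n_in_j\rangle_c\to-P(X,Y)^2,\tag{30}$$

$$l^\theta\langle b_i^\dagger b_j\rangle\to\sum_{n\ge0}\frac{(-2)^n}{n!}\int_{[X,Y]^n}d^nZ\,\det\begin{pmatrix}P(X,Y)&P(X,Z_b)\\P(Z_a,Y)&P(Z_a,Z_b)\end{pmatrix},\tag{31}$$

where $a,b=1,\dots,n$.

Indeed, App. B shows that the kernel of $\gamma$ converges locally uniformly. Equations (29) and (30) then follow from Wick's theorem. For Eq. (31) we use

$$b_i^\dagger b_j=a_j^\dagger\prod_{i<k<j}(1-2m_k)\,a_i\tag{32}$$

and expand the product, following Lenard [17]. Hadamard's inequality bounds the $n$th term by $C^{n+1}(n+1)^{(n+1)/2}/n!$, so the limit can be taken term by term.

These functions do depend on $\tau$, since $P$ jumps by a rank-one projector whenever a level passes through $s$.

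### D. The entanglement entropy

Cut the chain between the sites 0 and 1, and let $\gamma_{LR}$ be the block of $\gamma$ connecting the two halves. The free-fermion formula [18] expresses the entropy through the singular values $\sigma_n$ of this block:

$$S_{1/2}=\sum_nF(\sigma_n),\qquad F\big(\sqrt{\lambda(1-\lambda)}\big)=-\lambda\ln\lambda-(1-\lambda)\ln(1-\lambda).\tag{33}$$

The function $F$ is Lipschitz on $[0,1/2]$, so $S_{1/2}$ is continuous in the trace norm of $\gamma_{LR}$. Appendix C shows that $\gamma_{LR}\to P_{LR}$ in that norm. Hence, in the same limit as above, $S_{1/2}$ tends to the finite value given by Eq. (33) with the singular values of $P_{LR}$.

## IV. The harmonic trap and the range p ≤ 2

### A. The energy gap

Let $p=2$ and $y=E/\sqrt2$. In terms of Kummer's function $M$, the even and odd solutions are proportional to

$$e^{-iX^2/\sqrt2}M(\tfrac14+\tfrac{iy}2,\tfrac12,i\sqrt2X^2),\qquad Xe^{-iX^2/\sqrt2}M(\tfrac34+\tfrac{iy}2,\tfrac32,i\sqrt2X^2).$$

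The term $\Gamma(b)e^ww^{a-b}/\Gamma(a)$ in the large-$w$ expansion of $M(a,b,w)$ gives

$$\alpha_{e,o}=\pm\frac\pi8+\frac y4\ln2-\arg\Gamma\Big(\frac12\mp\frac14+\frac{iy}2\Big).$$

The reflection formula then yields $\omega=\arctan e^{\pi y}$. With the duplication formula, Eq. (19) becomes

$$\Xi(y)\pm\arccos\frac{\cos2\pi q}{\sqrt{1+e^{2\pi y}}}=4\sqrt2\,l+O(\eta)\pmod{2\pi},\tag{34}$$

where

$$\Xi(y)=y\ln(2^{9/2}l)-\arg\Gamma(\tfrac12+iy)=\Lambda y-\tfrac73\zeta(3)y^3+O(y^5).$$

Here $\Lambda=\ln(2^{13/2}e^{\gamma_E}l)$ and $\gamma_E$ is Euler's constant.

Equation (34) has the known barrier-top form [7], and serves as a check on Eq. (19). It is, however, incompatible with Eq. (3). At $s=q=0$ it gives

$$\Delta=\frac{2\sqrt2\,\pi}{l\Lambda}\left[\operatorname{dist}\big(\phi,\{0,\tfrac34,1\}\big)+O(\Lambda^{-1})\right].\tag{35}$$

Thus $l\Delta\to0$. The decay is slow, since $\Lambda$ only grows from about 7 to about 12 between $l=10$ and $l=10^3$.

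Equation (35) describes the two similar triangles noticed in Ref. [3]. At a peak of the gap, an even and an odd level lie at opposite values of $y$. Since $\omega(y)+\omega(-y)=\pi/2$, the large and small peaks satisfy $\Xi(y)=3\pi/4$ and $\Xi(y)=\pi/4$, up to $O(\eta)$. The ratio of neighboring peaks is therefore

$$\frac{\Delta_{\rm large}}{\Delta_{\rm small}}=3+\frac{7\pi^2\zeta(3)}{2\Lambda^3}+O(\Lambda^{-5}).\tag{36}$$

The limit is exactly 3. It is approached logarithmically from above, which is consistent with the extrapolated value 3.013 of Ref. [3].

### B. Absence of modulation and universality

We now restore the interactions, assuming only

$$\sum_rr^2\max(-g_r,0)<1.\tag{37}$$

This allows any finite-range repulsion and any XXZ chain with $g_1>-1$, including the case $g_1=-1/2$ studied in Ref. [3].

*Let $0<p\le2$. For any choice of ground states, $\gamma$ converges weakly as $l\to\infty$ to $P=\mathbf 1(\mathcal H<s)$, independently of $q$ and $g_r$. Equations (29) and (31) hold with this $P$. Equation (30) holds after integration over two disjoint bounded intervals, and pointwise if $g_r=0$.*

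No subsequence is needed, so there is no modulation. For $p=2$ the limit is the inverted parabola kernel of Ref. [8],

$$P(X,Y)=\frac1\pi\int_{-\infty}^sdE\,\big[U_e(X;E)U_e(Y;E)+U_o(X;E)U_o(Y;E)\big].\tag{38}$$

The proof starts from a local bound. Define

$$\mathcal N(R)=\sum_{|X_j|\le R}\langle m_j\rangle,\qquad \mathcal K(R)=\epsilon^{-2}\sum_{|X_j|,|X_{j+1}|\le R}\langle t_j\rangle.$$

Appendix B proves that, for every $p>0$, all $R\ge1$ and large $l$,

$$\mathcal K(R)+\mathcal N(R)\le CR^{d},\qquad d=1+3p/2.\tag{39}$$

We also need the inequality

$$m_jm_{j+r}\le\tfrac12(a_{j+r}-a_j)^\dagger(a_{j+r}-a_j)\le r\sum_{i=j}^{j+r-1}t_i.\tag{40}$$

Its first part holds because two fermions on two sites fill the antisymmetric orbital. Its second part is the Cauchy-Schwarz inequality.

Let $f$ be smooth and supported in $[-R,R]$, and use the same letter for its lattice sample. With $d_{ij}=\epsilon^{1/2}[f(X_i)a_j-f(X_j)a_i]$, the anticommutation relations give

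$$a(f)\,[m_im_j,a^\dagger(f)]=d_{ij}^\dagger d_{ij}+a_i^\dagger a_j^\dagger a(f)\,d_{ij},\qquad a^\dagger(f)\,[m_im_j,a(f)]=d_{ij}^\dagger a^\dagger(f)\,a_ja_i.$$

Both expectation values are bounded by $\|d_{ij}\Psi\|^2+\|f\|\,\|d_{ij}\Psi\|\,\langle m_im_j\rangle^{1/2}$. We sum over the interacting pairs that meet the support of $f$. By Eqs. (39) and (40),

$$\sum\|d_{ij}\Psi\|^2\le C\epsilon^3R^d\|f\|_{C^1}^2,\qquad \sum\langle m_im_j\rangle\le C\epsilon^2R^d.$$

Writing $h=h_\epsilon-s$ and $\rho=\epsilon^{1/2}R^{d+1/2}\|f\|_{C^1}^2$, we obtain

$$\begin{aligned}\epsilon^{-2}\langle a(f)[H,a^\dagger(f)]\rangle&=\langle f,(1-\gamma)hf\rangle+O(\rho),\\ \epsilon^{-2}\langle a^\dagger(f)[H,a(f)]\rangle&=-\langle hf,\gamma f\rangle+O(\rho).\end{aligned}\tag{41}$$

Both left sides are real and nonnegative, because $\Psi$ is a ground state.

We now adapt the standard uniqueness argument for ground states of a free Fermi gas [19]. Let $\bar\gamma$ be a weak limit point of $\gamma$, and let $\mathcal A=\mathcal H-s$. At fixed $f$ we have $\rho\to0$, so

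$$\langle f,(1-\bar\gamma)\mathcal Af\rangle\ge0,\qquad \langle\mathcal Af,\bar\gamma f\rangle\le0.\tag{42}$$

Because $p\le2$, $C_c^\infty$ is a core, and these inequalities extend to the whole domain of $\mathcal A$.

The second form is real, so polarization gives $\langle\mathcal Af,\bar\gamma f_1\rangle=\langle f,\bar\gamma\mathcal Af_1\rangle$ for all $f,f_1$ in the domain. Hence $\bar\gamma$ commutes with $\mathcal A$ and with its spectral projectors. On the subspace $\mathcal A>0$ the second inequality reads $\langle\mathcal A^{1/2}f,\bar\gamma\mathcal A^{1/2}f\rangle\le0$, which forces $\bar\gamma=0$. On the subspace $\mathcal A<0$ the first inequality likewise forces $\bar\gamma=1$. Since $\mathcal A$ has no kernel, $\bar\gamma=P$. The statements about observables follow from App. B.

### C. The gap of the interacting chains

*For $0<p\le2$, and under condition (37),*

$$\Delta\le\frac{C}{l^{2\theta}\ln l}.\tag{43}$$

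If $\Delta>0$, then $\Psi$ has a definite particle number, and $a(f)\Psi$ and $a^\dagger(f)\Psi$ are orthogonal to it. Adding the two lines of Eq. (41) and using $\|1-2\gamma\|\le1$, we find

$$\epsilon^{-2}\Delta\,\|f\|^2\le\|f\|\,\|hf\|+C\rho.$$

Let $U$ be a complex solution of Eq. (9) at $E=s$, with independent real and imaginary parts. For $X\ge1$, $|U|$ is comparable to $X^{-p/4}$, and $|U'|\le CX^{p/4}$. We choose $f=\chi(\ln X/\ln R)\,U$, with a fixed nonzero $\chi\in C_c^\infty(0,1)$. Then $|\mathcal Af|\le CX^{p/4-1}/\ln R$, and so

$$\|f\|^2\ge C^{-1}\ln R,\qquad \|\mathcal Af\|^2\le C/\ln R.$$

For $R=\epsilon^{-1/20}$, the sampling errors are $O(\epsilon R^4)$ and $\rho=O(\epsilon^{1/2}R^{11/2})$. Both vanish as powers of $\epsilon$, which proves Eq. (43). Equation (35) shows that the order of this bound is attained at $p=2$.

### D. The entanglement entropy

*For the XX chain with $p=2$, $S_{1/2}\to\infty$.*

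Since $F(\sigma)\ge\sigma^2$, weak convergence gives

$$\liminf S_{1/2}\ge\|P_{LR}\|_2^2=\|P\,\mathbf 1_{X>0}(1-P)\|_2^2,$$

where $\|\cdot\|_2$ is the Hilbert-Schmidt norm. Suppose that the right side is finite. The operator then has a square-integrable kernel in the energy representation of Eq. (38).

For even $f$ and odd $f_1$ in the domain of $\mathcal H$, integration by parts gives

$$\langle\mathcal Hf,\mathbf 1_{X>0}f_1\rangle-\langle f,\mathbf 1_{X>0}\mathcal Hf_1\rangle=-\tfrac12\overline{f(0)}\,f_1'(0).$$

The even-odd block of the kernel is therefore

$$\frac{U_e(0;E)\,U_o'(0;E')}{2\pi(E'-E)},\qquad E<s<E'.$$

Its numerator is continuous and nonzero, so it is not square integrable near $E=E'=s$. This is a contradiction.

## V. Conclusions

We have derived the zero-temperature trap-size dependence of hard-core bosons at the $n=1$ Mott transition, with the following results.

(i) For the XX chain with $p>2$, the modulated TSS holds for the gap, the density, the density correlator, the one-particle density matrix and the entanglement entropy. The scaling functions are those of $\mathcal H_{\tau,q}$, where $\tau$ is the LDA particle number modulo 2.

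(ii) For $p\ge2$ its level crossings obey Eq. (21), which contains $\phi_0=(p+1)/(p+2)$ as the case $q=0$. For $p>2$ the correction exponent of the gap is $(p-2)/(p+2)$.

(iii) For the harmonic trap the modulated TSS fails. The peaks of the XX gap scale as $1/(l\ln l)$, their ratio tends to 3, and the entropy has no finite limit.

(iv) For $p\le2$ the correlations obey an unmodulated TSS, which is the same for all interactions satisfying Eq. (37), and $l^{2\theta}\Delta\to0$.

Two questions remain open. For $p>2$ we have not proved universality with respect to interactions, since Eq. (42) then does not determine the state and the outer cloud has to be controlled. We have also not treated a finite on-site repulsion.

## Appendix A: Proof of the matching formula

It suffices to consider $u=u^+$, since $u^-$ follows by $j\to-j$, $q\to-q$. The equation is

$$u_{j+1}+u_{j-1}=2\cos k(x_j)\,u_j,\qquad \cos k=1-W,\qquad W=V+\epsilon^2E.\tag{A1}$$

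The cloud ends at the turning point $x_t>0$, where $W=2$. We need WKB error bounds that remain valid at the center of the trap, and obtain them by passing to a differential equation.

### 1. Reduction to a differential equation

For $W<2$, including $W\le0$, both $k^2$ and $\Sigma=\sin k/k>0$ are analytic in $W$. Consider an interval on which $W$ stays in a compact subset of this range. Let $v''=-k^2v$, and let $e(x)$ be the maximum of $|W''|+W'^2$ on $[x-1,x+1]$. First-order perturbation theory in $(k^2)'$ gives

$$\begin{aligned}v(x+1)+v(x-1)&\simeq2v\cos k-\frac{2(k^2)'v'}{k^2}\int_0^1t\sin(kt)\sin(k-kt)\,dt=2v\cos k+\Sigma'v',\\ v(x+1)-v(x-1)&\simeq2\Sigma v'.\end{aligned}$$

The errors are $O(e)$ and $O(e^{1/2})$, respectively, times $|v|+|v'|$. For $\hat v=\Sigma^{-1/2}v$ the terms in $v'$ cancel. Hence $\hat v$ satisfies Eq. (A1) up to $O(e)(|v|+|v'|)$.

Take two solutions with unit Wronskian that obey

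$$|v_1|+|v_1'|\le\mathcal M/\mathcal E,\qquad |v_2|+|v_2'|\le\mathcal M\mathcal E,$$

for some functions $\mathcal M(x)$ and $\mathcal E(x)\ge1$, with $\mathcal E$ nondecreasing. The discrete Wronskian of $\hat v_1,\hat v_2$ is $1+O(1/l)$. Write the exact solution on the sites $j,j+1$ as $A_j\hat v_1+B_j\hat v_2$. Cramer's rule gives

$$|A_{j-1}-A_j|+\mathcal E^2|B_{j-1}-B_j|\le Ce\mathcal M^2\,(|A_j|+\mathcal E^2|B_j|),\tag{A2}$$

with the functions evaluated at $x_j$. Suppose that $\sum e\mathcal M^2$ is small and that $|A|+\mathcal E^2|B|=O(1)$ at the right end. Then this quantity stays $O(1)$ as $j$ decreases, and $A$ and $B$ change by $O(\sum e\mathcal M^2)$.

### 2. The outer region

The sequence $\tilde u_j=(-1)^ju_j$ satisfies Eq. (A1) with $W\to2-W$ and $k\to\tilde k=\pi-k$. We apply the reduction on $l-2\le x\le x_*=3^{1/p}l$, where $\tilde k^2$ has a simple zero at $x_t$.

The turning-point theorem [14, Chap. 11] provides solutions $v_1$ and $v_2$ that agree with their uniform Ai and Bi approximations, together with their derivatives, up to $O(1/l)$ relative to the Airy envelopes. They obey the bounds above with

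$$\mathcal M^2=\frac{C}{|\tilde k|+l^{-1/3}},\qquad \mathcal E=\exp\int_{x_t}^{\max(x,x_t)}|\tilde k|\,dx'.$$

Since $e=O(l^{-2})$, we have $\sum e\mathcal M^2=O(1/l)$.

Beyond $x_t$ the decaying solution has $0<\tilde u_{j+1}/\tilde u_j<1$, since otherwise the recurrence would make it grow. Beyond $x_*$ it decays at least geometrically. The corresponding ratio for $\hat v_2$ at $x_*$ tends to $2+\sqrt3$. Cramer's rule then gives $\mathcal E^2|B|\le C|A|$ at $x_*$, where $\mathcal E$ is exponentially large.

We normalize $A=1$ at $x_*$. For $|x_j-l|\le2$ it follows that $A=1+O(1/l)$ and $B=O(1/l)$, that is,

$$u_j=(\sin k)^{-1/2}\cos\Big[\int_{x_j}^{x_t}(\pi-k)\,dx+\pi x_j+\pi q-\frac\pi4\Big]+O(1/l).\tag{A3}$$

We have absorbed $(-1)^j$ into the cosine, using $j=x_j+q$.

### 3. The inner region

Fix $R$ with $R^p\ge2|E|+1$, and let $x_R=R/\epsilon$. On $[x_R,l+2]$ put $\xi=\int_{x_R}^xk$ and $w=k^{1/2}v$. Then

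$$w_{\xi\xi}+(1+Q)\,w=0,\qquad Q=k^{-3/2}(k^{-1/2})''.$$

Equation (9) takes the same form with $k$ replaced by $k_0=\sqrt{2W}=\epsilon K$. This defines $\xi_0$ and $Q_0$.

In this range $W$ is comparable to $V$, and $k/k_0=1+O(W)$ is analytic in $W$. Therefore

$$|Q_0|+x|Q_0'|\le\frac C{Vx^2},\qquad |Q(x)-Q_0(x)|\le\frac C{x^2}.$$

Since $k\ge k_0$ and $k_0$ is increasing, the point $x'$ with $\xi_0(x')=\xi(x)$ satisfies $0\le x'-x\le CVx$. So $Q$ and $Q_0$ differ by $O(x^{-2})$ also at equal values of $\xi$ and $\xi_0$. It follows that

$$\int_0^{\xi(l)}|Q-Q_0|\,d\xi\le C\int_{x_R}^l\frac{\sqrt V}{x^2}\,dx=O(\eta).$$

In addition, $\int_0^\infty|Q_0|\,d\xi=O(1)$ and $\int_{\xi(l)}^\infty|Q_0|\,d\xi=O(1/l)$.

The argument of the cosine in Eq. (A3) is $\xi+\vartheta$, where

$$\vartheta=\int_{x_R}^{x_t}(\pi-k)\,dx+\pi x_R+\pi q-\pi/4.$$

Let $w$ have the Cauchy data of $\cos(\xi+\vartheta)$ at $x=l$. By Gronwall's inequality, its Cauchy data at $\xi=0$ differ by $O(\eta)$ from those of the solution of the $Q_0$ equation that is asymptotic to $\cos(\xi_0+\vartheta)$. The latter solution is $K^{1/2}U_\delta$, with $\delta=\pi q+D(E)$ and

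$$D(E)=\int_{x_R}^{x_t}(\pi-k)\,dx+\pi x_R+\lim_{X\to\infty}\Big[\int_R^XK\,dX'-\Theta(X)\Big].\tag{A4}$$

For $|X|\le R$ we have $\epsilon^{-2}k^2=2(|X|^p+E)+O(\epsilon^2)$ and $\Sigma=1+O(\epsilon^2)$, and these estimates can be differentiated once in $X$. Since $\epsilon^2\le\eta$, we get $\epsilon^{1/2}\hat v=U_\delta+O(\eta)$ in $C^1[-R,R]$.

The same estimates show that, on $[-x_R,l+2]$, Eq. (A2) applies with $v_1=v$, $\mathcal E=1$ and $\mathcal M^2=C/(\epsilon+\sqrt V)$. Since $e\le Cl^{-p}(1+|x|)^{p-2}$, we have $\sum e\mathcal M^2=O(\eta)$. Thus $A=1+O(\eta)$ and $B=O(\eta)$ throughout.

After multiplying $u$ by $\epsilon^{1/2}$, we obtain the first relation in Eq. (14), with phase $\pi q+D(E)$. It includes the difference quotients, because the sites $j$ and $j+1$ share the same $A_j,B_j$. Summing the bound $|u_j|^2\le C\epsilon\mathcal M^2$ over both regions gives Eq. (17).

### 4. The phase

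Since $\int_0^{x_R}k\,dx=\Theta(R)+O(\epsilon^2)$ at $E=0$, Eq. (A4) gives $D(0)=\pi cl/2+O(\epsilon^2)$. For $p>2$, we differentiate in $E$ and change variables from $x$ to $W$:

$$D'(E)=-\frac{\epsilon^2l}p\int_{W(x_R)}^\infty G(W)\,(W-\epsilon^2E)^{1/p-1}dW,\qquad G=\frac{\mathbf 1_{W<2}}{\sqrt{W(2-W)}}-\frac1{\sqrt{2W}}.$$

As $W\to0$ we have $G=O(W^{1/2})$. Dropping $\epsilon^2E$ and moving the lower limit to zero therefore changes $D'$ by $O(\epsilon^2)$. The remaining integral is the analytically continued beta function

$$2^{1/p-1}B\Big(\frac1p-\frac12,\frac12\Big)=-\frac{\pi c}{2(p-2)}.$$

For $p=2$ the same steps have error $O(\epsilon^2\ln l)$, and the logarithm in $\Theta$ contributes. They give

$$-\frac12\lim_{W_1\to\infty}\Big[\int_0^{W_1}G\,W^{-1/2}dW+\frac{\ln(lW_1)}{\sqrt2}\Big]=-\frac{\ln(8l)}{2\sqrt2},$$

where we used $\int_0^1[(1-t)^{-1/2}-1]\,dt/t=2\ln2$. In both cases $D'=-T+O(\eta)$, which completes the proof of Eq. (14).

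## Appendix B: Local bounds and convergence of observables

### 1. Proof of Eq. (39)

On an interval of $L$ sites, $\sum t_j$ has one-body levels $1-\cos(\pi n/L)\ge2n^2/L^2$, with $0\le n<L$. Let $\nu_n$ be their occupation numbers and $N=\sum_n\nu_n$. For any interval inside $[-R,R]$,

$$\tfrac13\langle(N-1)_+^3\rangle\le\sum_nn^2\langle\nu_n\rangle\le CR^2\mathcal K(R).\tag{B1}$$

In particular, $\mathcal N(R)\le1+C[R^2\mathcal K(R)]^{1/3}$.

We compare $\Psi$ with a state in which the central holes have been filled. Let $R\ge2$. Let $\chi_j$ be 0 for $|X_j|\le R$, 1 for $|X_j|\ge R+1/2$, and linear in between. On each site apply the quantum channel with Kraus operators $n_j+\chi_jm_j$ and $(1-\chi_j^2)^{1/2}b_j^\dagger$. It acts on observables by $m_j\to\chi_j^2m_j$ and $b_j\to\chi_jb_j$. Hence

$$t_j\to\tfrac12(\chi_{j+1}a_{j+1}-\chi_ja_j)^\dagger(\chi_{j+1}a_{j+1}-\chi_ja_j)\le2t_j+4\epsilon^2m_j.$$

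The kinetic and interaction terms inside $[-R,R]$ are removed. By Eqs. (37) and (40), this lowers the energy by at least $C^{-1}\epsilon^2\mathcal K(R)$. For $r_0\epsilon<1/2$, all other such terms that change lie in $R-1<|X|<R+1$, and they are controlled by Eq. (40). The total energy cannot decrease, so

$$\mathcal K(R-1)\le C_1[\mathcal K(R+1)-\mathcal K(R-1)]+CR^p\mathcal N(R+1).$$

Following Widman's hole-filling argument [20], we add $C_1\mathcal K(R-1)$ to both sides and divide by $1+C_1$. We then insert the bound on $\mathcal N$ and use Young's inequality. The result is

$$\mathcal K(R-1)\le\lambda\,\mathcal K(R+1)+CR^{d},$$

with $\lambda<1$ independent of $R$ and $l$. At fixed $l$, $\mathcal K$ grows at most linearly in $R$. We can therefore iterate the inequality to infinity, which gives Eq. (39).

### 2. Observables

Suppose that $\gamma$ converges weakly to a projector $P$. For $X,Y$ in a bounded set, the Cauchy-Schwarz inequality and Eq. (39) give

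$$\|[\psi(X)-\psi(Y)]\Psi\|^2\le C(|X-Y|+\epsilon),\qquad \|\psi(X)\Psi\|\le C.\tag{B2}$$

By the Arzelà-Ascoli theorem, $\gamma(X,Y)$ converges locally uniformly to a continuous kernel of $P$. This proves Eq. (29), and it is all that is needed when $g_r=0$.

With interactions, note that $\|a(f)\Psi\|\to0$ if $Pf=0$, and $\|a^\dagger(f)\Psi\|\to0$ if $Pf=f$. We split each test function accordingly and anticommute these operators to the right. Every polynomial in the $a(f)$ and $a^\dagger(f)$ then has a limiting expectation value determined by $P$ alone.

By Eq. (B1), the hole number $N$ of a bounded interval equals $\sum_{n\le n_0}\nu_n$ except with probability $O(n_0^{-2})$. The same bound holds in the vector $a(f)\Psi$, because $\langle a^\dagger(f)\nu_na(f)\rangle\le\|f\|^2\langle\nu_n\rangle$. Each mode converges in $L^2$ to a cosine, and any function of the truncated sum is a polynomial of the above kind.

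It follows that the joint law of the hole numbers in finitely many intervals has a limit determined by $P$. The same is true of $\langle a^\dagger(f_1)(-1)^Na(f)\rangle$. Covariances converge too, since Eq. (B1) bounds the third moments. By Eq. (B2), $\psi(X)\Psi$ is approximated uniformly by vectors $a(f)\Psi$, so the limit of the rescaled expectation of Eq. (32) also depends only on $P$. All these limits therefore equal those of the chain with $g_r=0$.

## Appendix C: Trace-norm convergence

We work in the limit of Sec. III A, with $s$ not an eigenvalue. Write $h_\epsilon-s=h^0-\mathcal V$, where $\mathcal V=1+s+|X|^p$ and $h^0\ge1$ is the kinetic term plus 1. Let $\mathcal G=(h_\epsilon-s-iy)^{-1}$ and $\mathcal G^0=(h^0-iy)^{-1}$. Since $h^0$ has no negative spectrum,

$$\gamma_{LR}=-\frac1{2\pi}\int_{-\infty}^\infty(\mathcal G_{LR}-\mathcal G^0_{LR})\,dy.\tag{C1}$$

Each of the two blocks has rank one and converges strongly, together with its adjoint, to a nonzero operator. A rank-one operator can be written as $A=|Af\rangle\langle A^\dagger f_1|/\langle f_1,Af\rangle$, so this convergence holds in trace norm. For bounded $y$ the integrand is uniformly bounded, by Eq. (26). It remains to dominate it at large $|y|$.

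We now use the unweighted $\ell^2$ norm. Let $v^\pm$ be the decaying solutions at energy $s+iy$ on the two half-chains, equal to 1 on the site next to the cut. The half-chain restriction of $h_\epsilon-s-iy$ maps $v^\pm$ to a multiple $w_\pm$ of the unit vector at that site. With $J=1/(2\epsilon^2)$,

$$\mathcal G_{ij}=\frac{J\,v_i^-v_j^+}{w_+w_--J^2},\qquad i\le0<j.$$

Define $v^0$ and $w^0$ in the same way for $h^0$. The sequence $v^0$ is an exponential whose decay rate in $X$ is bounded below, so $\|\mathcal Vv^0\|\le C\|v^0\|$. The resolvent identity and Green's identity give

$$\|v^\pm-v^0\|\le\frac{C\|v^0\|}{|y|},\qquad w_\pm-w^0=-\sum_jv^0_j\mathcal V_jv^\pm_j=O(\|v^0\|^2),\qquad |\operatorname{Im}w^0|=|y|\,\|v^0\|^2.$$

Since $|(w^0)^2-J^2|\ge|w^0|\,|\operatorname{Im}w^0|$, the relative difference between $\mathcal G_{LR}$ and $\mathcal G^0_{LR}$ is $O(1/|y|)$. As $\|\mathcal G^0\|\le1/|y|$, the integrand of Eq. (C1) has trace norm $O(y^{-2})$, uniformly in $l$. Dominated convergence gives $\gamma_{LR}\to P_{LR}$ in trace norm.
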